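\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.15in]{geometry}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\CmMSO}{\mathrm{C}_m\mathrm{MSO}}
\newcommand{\NmMSO}{\mathrm{N}_m\mathrm{MSO}}
\newcommand{\SET}{\mathsf{SET}}
\newcommand{\MULTI}{\mathsf{MULTISET}}
\newcommand{\PORTS}{\mathsf{PORTS}}
\newcommand{\Count}{\mathrm{Count}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
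\newcommand{\some}[1]{\langle #1\rangle}

\title[Modular Counting and Local Certification]{Modular Counting and the Local Certification of Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every property of connected graphs definable in Monadic Second Order Logic with modular counting ($\CMSO$) has an alternating local protocol with labels of constant size, in which a vertex sees only the multiset of the labels of its neighbors. This answers a question of P.~Montealegre, M.~R\'ios-Wilson, J.~Suomela and G.~Theyssier (2026). In fact, the $\CMSO$-definable properties are exactly those which have such a protocol with a verifier whose connection matrices have finite rank. We also determine which cardinality properties have protocols, and show that three rounds suffice for all of them.
\end{abstract}

\maketitle

\section{Introduction}

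\subsection*{Difficulties in counting anonymous vertices}

In local certification a prover labels the vertices of a connected graph, and each vertex inspects its neighborhood and then accepts or rejects, cf.\ \cite{KKP,GS}. In the alternating version a prover and a disprover take turns in assigning labels before the inspection takes place. P.~Montealegre, M.~R\'ios-Wilson, J.~Suomela and G.~Theyssier \cite{MRST} studied this game for anonymous graphs, with a constant number of rounds and labels of constant size. Following \cite{Hella}, they let a vertex see the set of the labels of its neighbors, their multiset, or the labels together with port numbers. The resulting classes of languages are $\SET$, $\MULTI$ and $\PORTS$. For finite input alphabets they proved
\[
 \MSO=\SET\subsetneq\MULTI\subsetneq\PORTS,\qquad
 \CMSO\subsetneq\PORTS,\qquad \MULTI\not\subseteq\CMSO .
\]
Here $\MSO$ is Monadic Second Order Logic with quantifiers over sets of vertices, and $\CMSO$ is its extension by modular counting. An earlier characterization of $\MSO$ by alternating distributed automata is due to F.~Reiter \cite{Reiter}. One inclusion among these classes is left as an open problem in \cite[Section 1.3]{MRST}:
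\begin{quote}
Is $\CMSO$ contained in $\MULTI$?
\end{quote}

The usual way to count vertices modulo $m$ is to add up residues along a spanning tree. With port numbers each vertex can select its parent, and this is how $\CMSO\subseteq\PORTS$ is obtained. Without them, a vertex looks the same to all its neighbors, and its residue may be collected several times. N.~Bousquet, L.~Feuilloley, J.~Valenzuela and S.~Zeitoun \cite{BFVZ} showed that this is a real obstacle: in anonymous graphs, with verification radius one, a prover acting alone cannot certify parity with labels of constant size.

\subsection*{Connection matrices}

The {\em connection matrix} of a graph property records which pairs of graphs have the property after being glued together \cite{FLS}. For $\CMSO$-definable properties it has finite rank \cite{GKM,KM}. A vertex which inspects a multiset of labels decides a property of labeled stars, and stars can be glued at their centers. So a verifier has connection matrices, too. It turns out that their rank locates $\CMSO$ precisely inside $\MULTI$.

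\subsection*{Properties definable in $\CMSO$}

We answer the question above affirmatively, and prove the following.
\begin{enumerate}
\item Counting modulo $m$ has a $\MULTI$ protocol with three rounds (Theorem \ref{th:count}).
\item A language is $\CMSO$-definable iff it has a $\MULTI$ protocol whose verifier has finite rank. In particular, $\CMSO\subseteq\MULTI$ (Corollary \ref{co:main}).
\item On connected graphs, counting arbitrary sets modulo $m$ adds to $\MSO$ exactly as much as counting the neighbors of a single vertex in a set modulo $m$ (Theorem \ref{th:main}).
\end{enumerate}
Our prover does use a spanning tree, but no vertex is told who its children are. The tree is encoded by a few colorings, and the disprover challenges the prover by proposing sets of children. If a proposal is wrong, the prover can demonstrate this in the last round.

\subsection*{Cardinality properties}

Modular counting is essentially the only global counting available in $\MULTI$. A property which depends only on the numbers of vertices with the various inputs belongs to $\MULTI$ iff its connection matrix has finite rank, and then it belongs to the third level (Theorem \ref{th:card}).

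\subsection*{Outline of the paper}

Section \ref{se:multisets} treats connection matrices of predicates on multisets. Section \ref{se:frame} sets up protocols and local formulas and states the main theorems. Section \ref{se:limits} discusses their scope. Section \ref{se:count} contains the construction for modular counting. We apply it to $\CMSO$ in Section \ref{se:cmso} and to cardinality properties in Section \ref{se:card}. For background on monadic logic we refer to \cite{CE}.

\section{Connection Matrices for Multisets}\label{se:multisets}

Let $\Gamma$ be a finite set. We identify multisets over $\Gamma$ with vectors in $\N^\Gamma$, and write $e_\gamma$ for the unit vectors. A {\em count predicate} is a map $a:\N^\Gamma\to\{0,1\}$. Its {\em connection matrix} $M(a)$ has rows and columns indexed by $\N^\Gamma$, and entries
\[
 M(a)_{u,v}=a(u+v).
\]
Ranks are taken over the rationals.

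\begin{definition}
Let $m\ge1$. A count predicate $a$ is {\em $m$-periodic} if there is a threshold $t$ such that $a(n+me_\gamma)=a(n)$ for all $n$ and $\gamma$ with $n_\gamma\ge t$.
\end{definition}

Equivalently, $a(n)$ depends only on the numbers $\min(n_\gamma,t)$ and $n_\gamma\bmod m$. A predicate which depends only on the set $\{\gamma:n_\gamma>0\}$ is $m$-periodic for every $m$. Being $m$-periodic is preserved by Boolean combinations. It is also preserved by composition with the map $\N^{\Gamma'}\to\N^\Gamma$ induced by a relabeling $\Gamma'\to\Gamma$.

We need the commutative case of the Myhill--Nerode argument.

\begin{proposition}\label{p:rank}
$M(a)$ has finite rank iff $a$ is $m$-periodic for some $m$.
\end{proposition}
\begin{proof}
If $a$ is $m$-periodic with threshold $t$, the row of $u$ is determined by the numbers $\min(u_\gamma,t)$ and $u_\gamma\bmod m$. So there are finitely many distinct rows.

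Conversely, suppose that $d$ columns span the column space. A row is determined by its entries in these columns, so there are at most $2^d$ distinct rows. Hence for each $\gamma$ there are $t_\gamma\ge0$ and $m_\gamma\ge1$ such that the rows of $t_\gamma e_\gamma$ and $(t_\gamma+m_\gamma)e_\gamma$ coincide. This means that $a(n+m_\gamma e_\gamma)=a(n)$ whenever $n_\gamma\ge t_\gamma$. Take $m=\prod_\gamma m_\gamma$ and $t=\max_\gamma t_\gamma$.
\end{proof}

For example, the predicate $n_1=n_2$ has infinite rank, since the rows $(i,0)$ and the columns $(0,j)$ form an identity matrix.

\section{Protocols and Local Formulas: The Framework}\label{se:frame}

\subsection*{Protocols}

Graphs $G=(V,E)$ are finite, simple and non-empty, and $N(v)$ is the set of neighbors of $v$. Fix a finite alphabet $\Sigma$. A {\em configuration} is a connected graph with an input $x:V\to\Sigma$. A {\em language} is a class of configurations closed under isomorphism.

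A {\em labeling} is a map from $V$ to a fixed non-empty finite set. Subsets of $V$ are treated as labelings with values in $\{0,1\}$. A tuple of labelings is again a labeling $\bar\ell:V\to\Gamma$. The {\em view} of $v$ under $\bar\ell$ is the pair $(\bar\ell(v),n)$, where $n\in\N^\Gamma$ is the multiset of the labels of the neighbors of $v$. A {\em local condition} is a computable predicate $A(\gamma,n)$ on views. It is {\em $m$-periodic}, or {\em of finite rank}, if all the count predicates $A(\gamma,\cdot)$ are.

\begin{definition}[\cite{MRST}]
A language $L$ is in $\MULTI_k$ if there is a local condition $A$ on $(x,\ell_1,\dots,\ell_k)$, which ignores the inputs of the neighbors, such that for all configurations
\[
 (G,x)\in L\quad\text{iff}\quad Q_1\ell_1\cdots Q_k\ell_k\ \ \text{every vertex satisfies }A .
\]
The quantifiers range over labelings and alternate, and $Q_k=\exists$. We call this a {\em protocol with $k$ rounds} and $A$ its {\em verifier}. The class $\SET_k$ is defined in the same way, with $A$ depending only on the set of the neighbors' labels. $\MULTI$ and $\SET$ are the unions over all $k$.
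\end{definition}

Existential quantifiers are moves of the prover, and universal ones are moves of the disprover. In \cite{MRST} labels are bit strings of bounded length. This makes no difference, as such strings can be mapped onto any given non-empty finite set.

\subsection*{Logics}

A configuration is a structure with universe $V$, the edge relation, and the unary predicates $P_\sigma=x^{-1}(\sigma)$. For $m\ge1$ we consider two extensions of $\MSO$:
\begin{itemize}
\item $\CmMSO$ has the additional atoms $|X|\equiv r\pmod m$;
\item $\NmMSO$ has the additional atoms $|N(z)\cap X|\equiv r\pmod m$, with $z$ a vertex variable.
\end{itemize}
Finitely many moduli can be replaced by their product, so each $\CMSO$-sentence is equivalent to a $\CmMSO$-sentence for some $m$. A sentence {\em defines} the language of all configurations which satisfy it.

\subsection*{Local formulas}

Protocols are awkward to negate, so we work with a more flexible notion. For a local condition $A$ we write $\some{A}$ for the statement that some vertex satisfies $A$. A {\em local formula} has the form
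\[
 Q_1\ell_1\cdots Q_k\ell_k\ B,
\]
where $B$ is a Boolean combination of statements $\some{A}$. The conditions $A$ may refer to the input, to $\ell_1,\dots,\ell_k$ and to free labelings, both at the vertex itself and at its neighbors. The formula is {\em $m$-periodic} if all its conditions are, and it is a {\em local sentence} if it has no free labelings. By the usual prenex rules, $m$-periodic local formulas are closed under Boolean operations and under quantification over labelings.

To turn local sentences into protocols we have to convince all vertices that a set is non-empty. As in \cite{MRST}, we orient edges by a labeling $\mu:V\to\Z_3$. Put
\[
 \up_\mu(v)=\{u\in N(v):\mu(u)=\mu(v)-1\},\qquad
 \down_\mu(u)=\{v: u\in\up_\mu(v)\}.
\]
The {\em layering from $\rho\in V$} is $\mu(v)=\operatorname{dist}(\rho,v)\bmod3$. For this labeling, $\up_\mu(v)$ consists exactly of the neighbors of $v$ which are closer to $\rho$.

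Given $\mu$ and $Z\subseteq V$, a {\em witness for $Z$} is a pair $g:V\to\{0,1\}$, $P\subseteq V$ such that for every vertex $v$:
\begin{enumerate}[label=(W\arabic*)]
\item if $\up_\mu(v)\neq\emptyset$, then $g(u)=g(v)$ for some $u\in\up_\mu(v)$;
\item if $\up_\mu(v)=\emptyset$, then $v\in P$;
\item if $v\in P$, then $v\in Z$, or $g(u)\ne g(v)$ for some $u\in N(v)$, or $\down_\mu(v)$ meets $P$.
\end{enumerate}

\begin{lemma}\label{l:witness}
Let $G$ be connected.
\begin{enumerate}
\item If $Z\neq\emptyset$, then $Z$ has a witness for every $\mu$.
\item If $\mu$ is the layering from a vertex and $Z$ has a witness, then $Z\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $h(v)\in\up_\mu(v)$ whenever this set is non-empty. Call the connected components of the graph on $V$ with the edges $\{v,h(v)\}$ {\em classes}. Contracting the classes in $G$ gives a connected graph. Color a spanning tree of it properly with two colors, and let $g(v)$ be the color of the class of $v$. Then (W1) holds.

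Let $Z'$ consist of $Z$ and of all vertices which have a neighbor of the other color. Every class meets $Z'$. If there is one class, this holds because $Z\neq\emptyset$, and otherwise it holds by the choice of $g$. Let $P$ be the closure of $Z'$ under $h$. A vertex of $P\setminus Z'$ equals $h(v)$ for some $v\in P$, which gives (W3).

Finally, let $\up_\mu(v)=\emptyset$. The set of vertices from which iterating $h$ leads to $v$ is closed under $h$ and $h^{-1}$, so it is the class of $v$. It meets $Z'$, and hence $v\in P$.

(ii) Let $\mu$ be the layering from $\rho$. By (W1) and induction on the distance from $\rho$, the map $g$ is constant. By (W2), $\rho\in P$. By (W3), a vertex of $P$ at maximal distance from $\rho$ lies in $Z$.
\end{proof}

\begin{proposition}[From local sentences to protocols]\label{p:normal}
Let $k\ge2$. A local sentence with $k$ alternating quantifiers, the last of them existential, defines a language in $\MULTI_k$. If the sentence is $m$-periodic, or uses only the sets of the neighbors' labels, then the same holds for the verifier.
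\end{proposition}
\begin{proof}
Write the matrix as $B=b(\some{A_1},\dots,\some{A_q})$ with $b$ a Boolean function. The disprover appends a labeling $\mu:V\to\Z_3$ to $\ell_{k-1}$. The prover appends to $\ell_k$ a copy of the input, a labeling $\varepsilon:V\to\{0,1\}^q$, and pairs $(g_j,P_j)$ for $1\le j\le q$. A vertex $v$ checks the following, using the copies in place of the inputs of its neighbors:
\begin{itemize}
\item its own copy of the input is correct;
\item $\varepsilon(u)=\varepsilon(v)$ for all $u\in N(v)$, and $b(\varepsilon(v))=1$;
\item if $\varepsilon_j(v)=0$, then $v$ does not satisfy $A_j$;
\item if $\varepsilon_j(v)=1$, then (W1)--(W3) hold at $v$ for $(g_j,P_j)$, where ``$v\in Z$'' is read as ``$v$ satisfies $A_j$''.
\end{itemize}
Fix $\ell_1,\dots,\ell_{k-1}$. If some $\ell_k$ makes $B$ true, the prover lets $\varepsilon$ list the truth values of the $\some{A_j}$, and can answer every $\mu$ by Lemma \ref{l:witness}(i). Conversely, suppose all vertices accept when $\mu$ is the layering from a vertex. As $G$ is connected, $\varepsilon$ is constant. By the third check and Lemma \ref{l:witness}(ii) it lists the correct truth values, so $B$ holds.

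Apart from the evaluation of the $A_j$, the checks depend only on the label and input of $v$ and on the set of its neighbors' labels.
\end{proof}

\subsection*{The main theorems}

Let $\Count_{m,r}$ be the language over $\{0,1\}$ in which the number of vertices with input $1$ is congruent to $r$ modulo $m$.

\begin{theorem}[Counting Theorem]\label{th:count}
For all $m\ge1$ and $r\in\Z_m$, the statement $|X|\equiv r\pmod m$ is equivalent on connected graphs to an $m$-periodic local formula with prefix $\exists\forall\exists$. Hence $\Count_{m,r}\in\MULTI_3$.
\end{theorem}

\begin{theorem}[Characterization of $\CmMSO$]\label{th:main}
Let $m\ge1$. For a language $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is $\CmMSO$-definable;
\item $L$ has a $\MULTI$ protocol with an $m$-periodic verifier;
\item $L$ is $\NmMSO$-definable.
\end{enumerate}
\end{theorem}

They are proved in Sections \ref{se:count} and \ref{se:cmso}. Together with Proposition \ref{p:rank} we get:

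\begin{corollary}\label{co:main}
A language is $\CMSO$-definable iff it has a $\MULTI$ protocol whose verifier has finite rank. In particular, $\CMSO\subseteq\MULTI$.
\end{corollary}

With the separations from \cite{MRST} recalled in the introduction, the classes form a chain:
\[
 \MSO=\SET\subsetneq\CMSO\subsetneq\MULTI\subsetneq\PORTS .
\]

\section{Strengths and Limits of the Protocols}\label{se:limits}

\subsection*{Strengths}

The verifier for $\Count_{m,r}$ needs to know only which labels occur among the neighbors, and how often modulo $m$. So it can be run by a finite automaton which reads these labels in any order. No assumption on degrees or density is made.

Proposition \ref{p:normal} also saves a round elsewhere. The language in which exactly one vertex has input $1$ is placed in $\SET_3$ by \cite[Theorem 1]{MRST}. It is defined by
\[
 \forall W\ \bigl(P_1\neq\emptyset\ \wedge\ \neg(P_1\cap W\ne\emptyset\ \wedge\ P_1\setminus W\neq\emptyset)\bigr),
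\]
where the second conjunct is the uniqueness test of \cite{MRST}. After adding a dummy existential quantifier, Proposition \ref{p:normal} puts this language in $\SET_2$.

\subsection*{Limits}

The equivalence of (i) and (iii) in Theorem \ref{th:main} fails for disconnected graphs, since on edgeless graphs $\NmMSO$ collapses to $\MSO$.

Alternation cannot be avoided either. As mentioned above, this was shown for parity in \cite{BFVZ}. For completeness we include a short Ramsey argument for the form we use.

\begin{proposition}
For $m\ge2$, $\Count_{m,r}\notin\MULTI_1$.
\end{proposition}
\begin{proof}
Suppose there is a protocol with one round, and let $n$ be large compared with the number of labels. Take a path $y_1,\dots,y_n$ with inputs $0$. For $0\le i<j\le n$ add a vertex $z_{ij}$ with input $1$ and neighbors $y_{i+1},\dots,y_j$. Attach leaves with input $1$ to $y_1$ until the configuration is in $\Count_{m,r}$, and fix an accepted labeling.

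By Ramsey's Theorem there are $i<j<k$ such that $z_{ij}$, $z_{jk}$ and $z_{ik}$ have the same label. Delete $z_{ik}$ and add a copy of $z_{ij}$ and a copy of $z_{jk}$, each with the input, label and neighbors of its original. No new view arises, so all vertices still accept. But the count has grown by one.
\end{proof}

We do not know whether two rounds suffice for $\Count_{m,r}$.

\section{Proof of the Counting Theorem}\label{se:count}

\subsection{A forest for a family of sets}

Each vertex has to choose a parent among its neighbors in the previous layer. We coordinate these choices by an auxiliary forest. It is an analogue for set families of a depth-first search tree; such trees were used by B.~Courcelle \cite{Courcelle} to define orientations in monadic logic. In a rooted forest we write $p\preceq y$ if $y$ equals $p$ or is a descendant of $p$.

\begin{lemma}\label{l:forest}
Let $(E_i)_{i\in K}$ be a finite family of non-empty finite sets. There are a set $Y\subseteq\bigcup_iE_i$, a rooted forest $F$ on $Y$ and a map $f:K\to Y$ such that
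\begin{enumerate}
\item $f(i)\in E_i$, and $f(i)\preceq y$ for every $y\in E_i\cap Y$;
\item if $p$ is the parent of $y$ in $F$, then there is $i\in K$ with $f(i)=p$ and $y\in E_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $i,j\in K$ adjacent if $E_i\cap E_j\ne\emptyset$. Different connected components of $K$ cover disjoint sets, so they can be treated separately. For non-empty connected $K$ we show by induction on $|K|$ that $F$ can be taken to be a tree with any prescribed root $y_0\in\bigcup_iE_i$.

Let $K_0=\{i:y_0\in E_i\}$ and put $f(i)=y_0$ for $i\in K_0$. Let $K_1,\dots,K_c$ be the components of $K\setminus K_0$, and let $U_j=\bigcup_{i\in K_j}E_i$ for $1\le j\le c$. The sets $U_j$ are pairwise disjoint and avoid $y_0$. Since $K$ is connected, each $U_j$ contains an element $y_j$ of some $E_i$ with $i\in K_0$. The induction hypothesis gives a map on $K_j$ and a tree inside $U_j$ with root $y_j$. Make $y_1,\dots,y_c$ the children of $y_0$.

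Condition (i) is clear for $i\in K_0$. For $i\in K_j$ with $j\ge1$ it is inherited, because $E_i\subseteq U_j$ meets only the $j$-th subtree. Condition (ii) holds for the new edges by the choice of the $y_j$, and is inherited for the others.
\end{proof}

\subsection{Certificates}

Let $G$ be connected and $X\subseteq V$. Let $\chi:V\to\Z_m$ be the characteristic function of $X$. Consider labelings
\[
 \lambda:V\to\Z_3,\qquad \alpha:V\to\{0,1,*\},\qquad \beta:V\to\{0,1\},\qquad s:V\to\Z_m .
\]
We write $\up$ and $\down$ for $\up_\lambda$ and $\down_\lambda$, and put
\[
 R=\{v:\up(v)=\emptyset\},\qquad Y=\{v:\alpha(v)\neq *\}.
\]
For $D\subseteq Y$ and $y\in D$ let
\[
 I(D)=\{v\in V\setminus R:\ \up(v)\cap Y\subseteq D\},\qquad C(D,y)=I(D)\cap\down(y).
\]
We say that $y$ is {\em held} in $D$ if $\beta(v)\ne\alpha(y)$ for some $v\in C(D,y)$. Otherwise $y$ is {\em free} in $D$. Since $I$ is monotone, a vertex which is held in $D$ is held in every larger subset of $Y$.

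One should think of $D$ as a challenge of the disprover, which proposes $C(D,y)$ as the set of children of each free vertex $y$.

\begin{definition}\label{d:cert}
The tuple $(\lambda,\alpha,\beta,s)$ is a {\em certificate} for $(X,r)$ if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $R$ consists of a single vertex $\rho$, and $s(\rho)=r$.
\item $\up(v)\cap Y\ne\emptyset$ for all $v\notin R$, and $s(v)=\chi(v)$ for all $v\notin Y$.
\item Every non-empty $D\subseteq Y$ has a free vertex.
\item For every $D\subseteq Y$ at least one of the following is true:
 \begin{enumerate}[label=(\alph*)]
 \item every $y$ which is free in $D$ satisfies
 \begin{equation}\label{eq:sum}
   s(y)=\chi(y)+\sum_{v\in C(D,y)}s(v);
 \end{equation}
 \item there is $D'$ with $D\subsetneq D'\subseteq Y$ such that every vertex of $D'\setminus D$ is held in $D'$.
 \end{enumerate}
\end{enumerate}
\end{definition}

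\begin{remark}
Alternative (b) is the prover's way of dismissing a challenge. It shows that $D$ cannot be reached from $Y$ by deleting free vertices one at a time. The set $D'\setminus D$ plays the role of an unfounded set in logic programming \cite{VRS}.
\end{remark}

\begin{lemma}[Soundness]\label{l:sound}
If $(X,r)$ has a certificate, then $|X|\equiv r\pmod m$.
\end{lemma}
\begin{proof}
By (C3) there is a chain
\[
 Y=D_0\supset D_1\supset\dots\supset D_n=\emptyset,\qquad D_j=D_{j-1}\setminus\{y_j\},
\]
in which $y_j$ is free in $D_{j-1}$.

We claim that (C4)(b) fails for every set $D_j$ of the chain. Otherwise take $D'\supsetneq D_j$ as in (b), and let $i$ be least with $y_i\in D'$. Then $i\le j$, so $y_i\in D'\setminus D_j$ and $y_i$ is held in $D'$. By the minimality of $i$ we have $D'\subseteq D_{i-1}$. So $y_i$ is held in $D_{i-1}$, a contradiction.

Therefore \eqref{eq:sum} holds for $D=D_{j-1}$ and $y=y_j$, for $1\le j\le n$. Moreover,
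\[
 I(D_{j-1})\setminus I(D_j)=\{v\in I(D_{j-1}):y_j\in\up(v)\}=C(D_{j-1},y_j).
\]
We have $I(Y)=V\setminus\{\rho\}$ by (C1), and $I(\emptyset)=\emptyset$ by (C2). So every vertex other than $\rho$ lies in exactly one of the sets $C(D_{j-1},y_j)$. Adding the $n$ equations \eqref{eq:sum} and the equations $s(v)=\chi(v)$ for $v\notin Y$, we obtain
\[
 \sum_{v\in V}s(v)=\sum_{v\in V}\chi(v)+\sum_{v\ne\rho}s(v).
\]
Hence $r=s(\rho)=\sum_v\chi(v)$ in $\Z_m$.
\end{proof}

\begin{lemma}[Completeness]\label{l:complete}
If $|X|\equiv r\pmod m$, then $(X,r)$ has a certificate.
\end{lemma}
\begin{proof}
Let $\lambda$ be the layering from some vertex $\rho$, so that $R=\{\rho\}$. Apply Lemma \ref{l:forest} to the sets $E_v=\up(v)$, $v\ne\rho$, to obtain $Y$, $F$ and $f$. For $y\in Y$ let $\alpha(y)$ be the depth of $y$ in $F$ modulo $2$, and let $\alpha=*$ outside $Y$. Put $\beta(v)=\alpha(f(v))$ for $v\ne\rho$, and $\beta(\rho)=0$.

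Each $f(v)$ is a neighbor of $v$ closer to $\rho$. So the edges $\{v,f(v)\}$ form a spanning tree of $G$ rooted at $\rho$. Let $s(u)$ be the number of elements of $X$ in the subtree at $u$, taken modulo $m$. Then $s(\rho)=r$, and
\begin{equation}\label{eq:tree}
 s(u)=\chi(u)+\sum_{v\in f^{-1}(u)}s(v)\qquad\text{for all }u\in V .
\end{equation}
As $f(v)\in\up(v)\cap Y$, conditions (C1) and (C2) follow.

For the rest of the proof, parents and descendants refer to the forest $F$, and not to the spanning tree. Call $D\subseteq Y$ {\em closed} if it contains all descendants of its elements. We use two facts.

\smallskip
\noindent{\em Fact 1. If $y$ is $\preceq$-minimal in $D$, then $C(D,y)\subseteq f^{-1}(y)$. If in addition $D$ is closed, then $C(D,y)=f^{-1}(y)$.}

Let $v\in C(D,y)$. Both $f(v)$ and $y$ lie in $\up(v)\cap Y\subseteq D$, and $f(v)\preceq y$ by Lemma \ref{l:forest}(i). Hence $f(v)=y$. Conversely, let $f(v)=y$. Then $v\in\down(y)$, and by Lemma \ref{l:forest}(i) the set $\up(v)\cap Y$ contains only $y$ and descendants of $y$. If $D$ is closed, it follows that $v\in I(D)$.

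\smallskip
\noindent{\em Fact 2. If $D$ is closed and contains the parent $p$ of $y$, then $y$ is held in $D$.}

By Lemma \ref{l:forest}(ii) there is $v\in\down(y)$ with $f(v)=p$. The set $\up(v)\cap Y$ contains only $p$ and descendants of $p$, so $v\in C(D,y)$. Finally, $\beta(v)=\alpha(p)\neq\alpha(y)$.

\smallskip
For (C3), let $y$ be $\preceq$-minimal in $D$. By Fact 1, each $v\in C(D,y)$ has $\beta(v)=\alpha(f(v))=\alpha(y)$. So $y$ is free.

For (C4), suppose first that $D$ is closed, and let $y$ be free in $D$. By Fact 2, $y$ has no parent in $D$. As $D$ is closed, $y$ is then $\preceq$-minimal in $D$. By Fact 1, equation \eqref{eq:sum} is an instance of \eqref{eq:tree}. So (a) holds.

If $D$ is not closed, let $D'$ consist of the elements of $D$ and all their descendants. Then $D'$ is closed, $D'\supsetneq D$, and every vertex of $D'\setminus D$ has a parent in $D'$. By Fact 2, (b) holds.
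\end{proof}

\subsection{The local formula}

\begin{proof}[Proof of Theorem \ref{th:count}]
By Lemmas \ref{l:sound} and \ref{l:complete} it suffices to express that $(X,r)$ has a certificate. A vertex can tell from its view whether it belongs to $R$, to $Y$ or to $I(D)$. It cannot tell which of its neighbors belong to $I(D)$, so we let a set variable $J$ stand for $I(D)$. We use the following statements, in which ``free'', ``held'' and \eqref{eq:sum} are evaluated with $J\cap\down(y)$ in place of $C(D,y)$:
\begin{itemize}
\item $\mathit{base}(W)$: $R\neq\emptyset$, $s=r$ on $R$, $R$ does not meet both $W$ and $V\setminus W$, and (C2) holds;
\item $\mathit{ok}(D,J)$: $D\subseteq Y$ and $J=I(D)$;
\item $\mathit{free}(D,J)$: $D=\emptyset$ or some vertex of $D$ is free;
\item $\mathit{sum}(D,J)$: every free vertex of $D$ satisfies \eqref{eq:sum};
\item $\mathit{held}(D,D',J')$: $D\subsetneq D'$, and every $y\in D'\setminus D$ has some $v\in J'\cap\down(y)$ with $\beta(v)\ne\alpha(y)$.
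\end{itemize}
Each of them is a Boolean combination of statements $\some{A}$. Multiplicities of labels are used only in the sum in \eqref{eq:sum}, and there only modulo $m$. So the local formula
\begin{multline*}
 \exists(\lambda,\alpha,\beta,s)\ \forall(W,D,J)\ \exists(D',J')\ \Bigl[\mathit{base}(W)\ \wedge\\
 \Bigl(\mathit{ok}(D,J)\to\mathit{free}(D,J)\wedge
 \bigl(\mathit{sum}(D,J)\vee(\mathit{ok}(D',J')\wedge\mathit{held}(D,D',J'))\bigr)\Bigr)\Bigr]
\end{multline*}
is $m$-periodic. The first conjunct holds for all $W$ iff (C1) and (C2) hold. The second conjunct, under its quantifiers, expresses (C3) and (C4).

Taking $X=P_1$ and applying Proposition \ref{p:normal} gives $\Count_{m,r}\in\MULTI_3$.
\end{proof}

\section{Certifying $\CMSO$-Definable Properties}\label{se:cmso}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)$\Rightarrow$(ii). Replace vertex variables by variables for singletons; a set is a singleton iff it has exactly two subsets. This turns a $\CmMSO$-sentence into one with set variables only, whose atoms are
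\[
 X\subseteq X',\qquad X\subseteq P_\sigma,\qquad\text{``some edge joins $X$ and $X'$''},\qquad |X|\equiv r\!\!\pmod m .
\]
Atoms of the first three kinds have the form $\neg\some{A}$ or $\some{A}$, where $A$ uses no multiplicities. Atoms of the last kind are equivalent to $m$-periodic local formulas by Theorem \ref{th:count}. By the closure properties of local formulas, the sentence is equivalent to an $m$-periodic local sentence. Merge adjacent quantifiers of the same kind, and add dummy quantifiers so that the prefix ends in $\forall\exists$. Now apply Proposition \ref{p:normal}.

(ii)$\Rightarrow$(iii). A quantifier over labelings is a block of set quantifiers. For each value $\gamma$ of $(x,\ell_1,\dots,\ell_k)$, the set $X_\gamma$ of vertices with this value is definable, and can be named by a further set variable. Let $t$ be a threshold for the verifier. Whether a vertex $z$ accepts is then a Boolean combination of the finitely many statements
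\[
 z\in X_\gamma,\qquad |N(z)\cap X_\gamma|\ge j\quad(j\le t),\qquad |N(z)\cap X_\gamma|\equiv r\!\!\pmod m .
\]
All of them are expressible in $\NmMSO$.

(iii)$\Rightarrow$(i). The set $N(z)\cap X$ is definable from $z$ and $X$.
\end{proof}

\section{Certifying Cardinality Properties}\label{se:card}

Let $\Sigma=\{0,1,\dots,d\}$ and let $a:\N^d\to\{0,1\}$ be a count predicate. We can apply $a$ to the whole graph or to neighborhoods:
\begin{itemize}
\item $\Glob(a)$ consists of the configurations with $a(|P_1|,\dots,|P_d|)=1$;
\item $\Loc(a)$ consists of those with $a(|N(v)\cap P_1|,\dots,|N(v)\cap P_d|)=1$ for all $v\in P_0$.
\end{itemize}

For configurations $G,H$, each with a marked vertex of input $0$, let $G\sqcup_1H$ be obtained from their disjoint union by identifying the marked vertices. We use the following case of the Finite Rank Theorem.

\begin{theorem}[\cite{GKM}, {\cite[Section 3]{KM}}]\label{th:frt}
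Let $\varphi$ be a $\CMSO$-sentence. The matrix whose entry at $(G,H)$ is $1$ if $G\sqcup_1H\models\varphi$, and $0$ otherwise, has finite rank.
\end{theorem}

\begin{theorem}\label{th:card}
For a count predicate $a$ the following are equivalent:
\begin{enumerate}
\item $M(a)$ has finite rank;
\item $\Glob(a)\in\MULTI_3$;
\item $\Glob(a)\in\MULTI$;
\item $\Loc(a)$ is $\CMSO$-definable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{p:rank}, $a$ is $m$-periodic for some $m$. So $\Glob(a)$ is described by a finite disjunction of finite conjunctions of statements $|P_i|\equiv r\pmod m$, $|P_i|\ge j$ and $|P_i|<j$, with $j\ge1$. The first has a local formula with prefix $\exists\forall\exists$ by Theorem \ref{th:count}. The second says that some labeling $V\to\{1,\dots,j\}$ takes all its values on $P_i$, so it has a local formula with prefix $\exists$. The third is its negation, and has prefix $\forall$. Local formulas with prefix $\exists\forall\exists$ are closed under conjunction and disjunction, by renaming variables and merging corresponding blocks. Proposition \ref{p:normal} now gives (ii).

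(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Modify a verifier for $\Glob(a)$ so that it rejects at every vertex of degree at least $3$. The new verifier is $1$-periodic with threshold $3$. By Theorem \ref{th:main} its language is defined by a $\CMSO$-sentence $\varphi$, which agrees with $\Glob(a)$ on paths. For $u\in\N^d$ let $G_u$ be a path consisting of a marked end vertex of input $0$ and of $u_i$ vertices of input $i$, for $1\le i\le d$. Then $G_u\sqcup_1G_v$ is a path, and it satisfies $\varphi$ iff $a(u+v)=1$. So $M(a)$ is a submatrix of the matrix in Theorem \ref{th:frt}.

(i)$\Rightarrow$(iv). An $m$-periodic predicate is a Boolean combination of threshold and congruence conditions, and these are $\CMSO$-definable for the sets $N(v)\cap P_i$.

(iv)$\Rightarrow$(i). Let $S_u$ be the star with a marked center of input $0$ and $u_i$ leaves of input $i$. Then $S_u\sqcup_1S_v\in\Loc(a)$ iff $a(u+v)=1$, and Theorem \ref{th:frt} applies again.
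\end{proof}

\begin{remark}
If $a$ is computable, then $\Loc(a)\in\MULTI_1$: the prover copies the inputs into the labels. For the predicate $n_1=n_2$, Theorem \ref{th:card} therefore recovers the fact from \cite[Theorem 4]{MRST} that the inclusion $\CMSO\subseteq\MULTI$ is strict.
\end{remark}

\end{document}
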